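\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Non-metrizable absolute retracts]{Extending homeomorphisms and the structure of non-metrizable absolute retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compactum $X$ let $S(X)$ be the closure of the set of points whose character is less than the weight of $X$. We prove that a homeomorphism between $Z$-sets $P\supset S(X)$ and $K\supset S(Y)$ in compact absolute retracts of the same uncountable weight extends to a homeomorphism of $X$ onto $Y$ if and only if it preserves the $\lambda$-interiors. For arbitrary closed sets $P\supset S(X)$, $K\supset S(Y)$ in compact ANRs, the only further obstruction is a metrizable one. This extends Shchepin's characterization of Tychonoff cubes to a homeomorphism criterion for all compact ANRs. We also find an explicit normal form for non-metrizable compact ANRs. It follows that there are exactly $2^{<\tau}$ compact absolute retracts of each regular uncountable weight $\tau$, and that every compact ANR is supercompact.
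\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Knaster and Reichbach \cite{kr}, homeomorphisms between closed nowhere dense subsets of the Cantor set extend over the Cantor set. Anderson proved the same for $Z$-sets in the Hilbert cube $Q$, see \cite{vm}. Both statements fail in cubes of uncountable weight, where a $G_\delta$-set may be homeomorphic to a closed set that is not $G_\delta$. For the Cantor cube $D^\tau$, Shchepin and Valov \cite{sv1,sv2} described the obstruction in terms of $\lambda$-interiors, and showed that it is the only one under a discreteness assumption on the cardinals involved. The problem for the Tychonoff cube $I^\tau$, $I=[0,1]$, was studied by Kalinin \cite{ka} and Chigogidze \cite{ch}. Chigogidze extended homeomorphisms between closed sets containing no non-empty $G_\lambda$-set with $\lambda<\tau$.

The basic result on the spaces themselves is Shchepin's theorem \cite{sh1,sh2}: \textit{A compact absolute retract of uncountable weight $\tau$, all of whose points have character $\tau$, is homeomorphic to $I^\tau$.} It leaves open what the other absolute retracts look like and when two of them are homeomorphic. We treat this question and the extension problem together.

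A compactum (a compact Hausdorff space) is an {\em AR}, respectively an {\em ANR}, if it is a retract, respectively a neighborhood retract, of a Tychonoff cube. A closed set $P\subset X$ is a {\em $Z$-set} if for every open cover $\mathcal U$ of $X$ some map $X\to X\setminus P$ is $\mathcal U$-close to the identity. Following \cite{sv1,sv2}, for an infinite cardinal $\lambda$ the {\em $\lambda$-interior} $P^{(\lambda)}$ is the union of all $G_\lambda$-subsets of $X$ lying in $P$. A homeomorphism $f:P\to K$ {\em preserves the $\lambda$-interiors} if $f(P^{(\lambda)})=K^{(\lambda)}$ for all infinite $\lambda$. The {\em singular set} $S(X)$ is the closure of the set of points whose character is less than the weight of $X$.

\begin{thm}\label{A}
Let $X$ and $Y$ be compact ARs of the same uncountable weight, and let $P\supset S(X)$ and $K\supset S(Y)$ be $Z$-sets in $X$ and $Y$. A homeomorphism $f:P\to K$ extends to a homeomorphism of $X$ onto $Y$ if and only if it preserves the $\lambda$-interiors.
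\end{thm}

The case $P=K=\varnothing$ is Shchepin's theorem. The case $X=Y=I^\tau$ solves the extension problem for all $Z$-sets of the Tychonoff cube. The case $P=S(X)$, $K=S(Y)$ says that an AR of given weight whose singular set is a $Z$-set is determined by that set and its $\lambda$-interiors.

Without the $Z$-set hypothesis there are obstructions already in $Q$. The next theorem shows that all additional obstructions are of this metrizable kind. For $B\subset A$ and $P\subset I^A$, let $\pi_B$ be the projection onto $I^B$ and $P_B=\pi_B(P)$. We denote by $f_B:P_B\to K_B$ the homeomorphism with $f_B\pi_B=\pi_Bf$, when it exists. A property holds for {\em almost all} countable $N\subset A$ if one can assign a countable set $\rho(E)\subset A$ to every finite $E\subset A$ so that it holds for all countably infinite $N$ closed under $\rho$.

\begin{thm}\label{B}
Let $X,Y\subset I^A$ be compact ANRs of weight $|A|>\aleph_0$, and let $P\supset S(X)$ and $K\supset S(Y)$ be closed subsets of $X$ and $Y$. A homeomorphism $f:P\to K$ extends to a homeomorphism of $X$ onto $Y$ if and only if
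\begin{itemize}
\item[(i)] $f$ preserves the $\lambda$-interiors, and
\item[(ii)] for almost all countable $N\subset A$, $f_N$ extends to a homeomorphism of $X_N$ onto $Y_N$.
\end{itemize}
\end{thm}

Thus $X$ and $Y$ are homeomorphic exactly when some homeomorphism $S(X)\to S(Y)$ satisfies (i) and (ii). For regular weights the singular set has smaller weight, by Corollary \ref{reg} below. For singular weights it may be the whole space, and then this criterion has no content. The following description has no such limitation.

\begin{thm}\label{C}
A compactum of uncountable weight $\tau$ is an AR (ANR) if and only if it is homeomorphic to a set
$$\{(z,t)\in Z\times I^\tau:\ t_\alpha\leq\varphi_\alpha(z,t|\alpha)\ \text{ for all }\alpha<\tau\},$$
where $Z$ is a metrizable compact AR (ANR) and the functions $\varphi_\alpha:Z\times I^\alpha\to I$ are continuous.
\end{thm}

Let $F$ be a proper closed subset of a compactum $Z$ of weight $<\tau$. Choose fewer than $\tau$ continuous functions $Z\to I$ with common zero set $F$, list each of them $\tau$ times in a sequence $(\varphi_\alpha)_{\alpha<\tau}$, and put
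$$Z_\tau(F)=\{(z,t)\in Z\times I^\tau:\ t_\alpha\leq\varphi_\alpha(z)\ \text{ for all }\alpha<\tau\}.$$
This is a retract of $Z\times I^\tau$. Its fibers over $F$ are points and its other fibers are copies of $I^\tau$. So it has weight $\tau$ and singular set $F\times\{0\}$.

\begin{cor}\label{reg}
Let $\tau$ be regular and uncountable. Every compact AR (ANR) of weight $\tau$ is homeomorphic to some $Z_\tau(F)$, where $Z$ is an AR (ANR) of weight $<\tau$. There are exactly $2^{<\tau}$ topological types of compact ARs of weight $\tau$, and equally many of compact ANRs.
\end{cor}

\begin{cor}\label{conv}
A compact AR $X$ of weight $\aleph_1$ is homeomorphic to a convex subset of a locally convex space if and only if $S(X)$ is a $Z$-set. Such an $X$ is determined up to homeomorphism by $S(X)$, which can be any metrizable compactum, possibly empty.
\end{cor}

A space is {\em supercompact} if it has a closed subbase which is {\em binary}, that is, every subfamily whose members meet pairwise has a common point. Metrizable compacta \cite{ss} and compact groups (Mills, see \cite{kt}) are supercompact. To our knowledge this was not known for retracts of Tychonoff cubes.

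\begin{cor}\label{super}
Every compact ANR is supercompact.
\end{cor}

The method also applies to retracts of Cantor cubes, the Stone spaces of projective Boolean algebras. For them a normal form and a count like those above are known, see \cite{ha,ko}. We obtain the following analogue of Theorem \ref{A}, which contains the theorem of \cite{sv2} and needs no discreteness assumption.

\begin{thm}\label{D}
Let $X$ and $Y$ be retracts of Cantor cubes having the same uncountable weight, and let $P\supset S(X)$ and $K\supset S(Y)$ be proper closed subsets. A homeomorphism $f:P\to K$ extends to a homeomorphism of $X$ onto $Y$ if and only if it preserves the $\lambda$-interiors and $f(\Int P)=\Int K$.
\end{thm}

The proofs use the spectral technique of Haydon \cite{ha} and Shchepin \cite{sh2}. The main new tools are Lemmas \ref{supp} and \ref{chain}, which capture all $\lambda$-interiors along one continuous chain of projections, and Proposition \ref{metr}, an extension theorem for soft maps whose fibers degenerate over a closed set.

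\begin{qu}
Is every compact AR of regular weight $>\aleph_1$ whose singular set is a $Z$-set homeomorphic to a convex compactum?
\end{qu}

\section{Preliminary results}

In this section $J$ is $I$ or $D=\{0,1\}$, and $|A|=\tau>\aleph_0$. The space $X\subset J^A$ is a compact ANR if $J=I$, and a retract of $D^A$ if $J=D$. We write $p_B:X\to X_B$ and $p^C_B:X_C\to X_B$ for the projections. Maps and sections are continuous. Fix a countable base of $J$ consisting of non-empty proper subsets. A {\em box} is a set $\bigcap_{a\in E}\pi_a^{-1}(O_a)$ with $E$ finite and all $O_a$ in this base, and $E$ is its {\em support}.

By compactness and Tietze's theorem, there are a finite set $A_0\subset A$, a neighborhood $W$ of $X_{A_0}$ in $J^{A_0}$, and a map $r:J^A\to J^A$ which retracts $\pi_{A_0}^{-1}(W)$ onto $X$. If $X$ is a retract of $J^A$, we take $A_0=\varnothing$. A set $B\supset A_0$ is {\em admissible} if $\pi_Br=r_B\pi_B$ for some map $r_B:J^B\to J^B$.

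Unions of admissible sets are admissible. A real function on a closed subset of a cube depends on countably many coordinates. Hence every infinite set lies in an admissible set of the same cardinality. For the same reason, if $B$ is admissible, then so are $N$ and $N\cap B$ for almost all countable $N$.

Let $B\subset C$ and $N$ be admissible. If $J=I$, then $r_B$ shows that $X_B$ is an ANR, and an AR when $X$ is. The map $r_C$ retracts $X_B\times J^{C\setminus B}$ onto $X_C$ without changing the coordinates in $B$. So every point of $X_C$ lies on a section $z\mapsto r_C(z,t)$ of $p^C_B$, and $p^C_B$ is open. Moreover,
\begin{equation}\label{pb}
X_{B\cup N}=\{x\in J^{B\cup N}:\ \pi_B(x)\in X_B,\ \pi_N(x)\in X_N\},
\end{equation}
because $r_{B\cup N}$ fixes each point of the right-hand side and maps it into $X_{B\cup N}$.

Let $X^{[\lambda]}$ be the set of points of character $\leq\lambda$. Recall that in a compactum these are the $G_\lambda$-points. For a closed $P\subset X$ and an admissible $B$, put
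$$F_B(P)=\{z\in X_B:p_B^{-1}(z)\subset P\},\quad \Sigma_B=\{z\in X_B:|p_B^{-1}(z)|=1\}.$$
Both sets are closed, since $p_B$ is open. If $|B|=\lambda$ is infinite, the fibers of $p_B$ are $G_\lambda$-sets, so
$$p_B^{-1}(F_B(P))\subset P^{(\lambda)}\quad\text{and}\quad p_B^{-1}(\Sigma_B)\subset X^{[\lambda]}.$$
We say that $B$ is {\em adapted to $P$} if the first inclusion is an equality, and {\em adapted to characters} if the second one is. An admissible superset of an adapted set is adapted if it has the same cardinality. The next two lemmas apply to either notion.

\begin{lem}\label{supp}
There are elements $a(V,\xi)\in A$, where $V$ is a box and $\xi<\tau$, with the following property. An admissible set $B$ of infinite cardinality $\lambda$ is adapted provided it contains $a(V,\xi)$ for all $V$ supported in $B$ and all $\xi<\lambda$. In particular, almost all countable sets are adapted.
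\end{lem}

\begin{proof}
For a box $V$ meeting $P$, let $\mu(V)\leq\tau$ be the least infinite cardinal $\mu$ such that $V$ meets $P^{(\mu)}$. Choose $x_V\in V\cap P^{(\mu(V))}$ and coordinates $a(V,\xi)$, $\xi<\mu(V)$, such that every point of $X$ agreeing with $x_V$ in these coordinates lies in $P$. The remaining $a(V,\xi)$ are arbitrary.

Let $B$ be as in the statement and $x\in P^{(\lambda)}$. Every box $V\ni x$ supported in $B$ has $\mu(V)\leq\lambda$, so $p_B(x_V)\in F_B(P)\cap\pi_B(V)$. Since $F_B(P)$ is closed, it contains $p_B(x)$.

For characters the proof is the same, with $X^{[\mu]}$ and $\Sigma_B$ in place of $P^{(\mu)}$ and $F_B(P)$, and with coordinates which determine $x_V$ among the points of $X$.
\end{proof}

\begin{lem}\label{chain}
Let $B_0$ be adapted and $|B_0|=\kappa<\tau$. Suppose a chain $(B_\alpha)_{\alpha\leq\tau}$ is built by taking unions at limit steps and by the following rule at successor steps: we prescribe a finite set $E_\alpha$, and then $B_{\alpha+1}$ is any admissible set containing $B_\alpha\cup E_\alpha$ with $B_{\alpha+1}\setminus B_\alpha$ countable. The sets $E_\alpha$ can be prescribed so that $B_\tau=A$ and each $B_\alpha$, $\alpha<\tau$, is adapted and has cardinality $<\tau$. This can be done for two closed sets, in two subspaces of $J^A$, simultaneously.
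\end{lem}

\begin{proof}
Enumerate $A=\{a_\alpha:\alpha<\tau\}$ without repetitions. G\"odel's pairing gives a map $\alpha\mapsto(\beta,\eta,\xi)$ on $\tau$, with $\beta\leq\alpha$, which sends every infinite cardinal $\lambda\leq\tau$ onto $\lambda^3$. Once $B_\beta$ is known, list the boxes supported in it as $V_{\beta,\eta}$, $\eta<|B_\beta|$. Let $E_\alpha$ consist of $a_\alpha$ and, if $\eta<|B_\beta|$, of $a(V_{\beta,\eta},\xi)$. For two closed sets, include the corresponding element for each.

Then $B_\tau=A$ and $|B_\alpha|=\max(\kappa,|\alpha|)$. If $\lambda>\kappa$ is a cardinal, every box supported in $B_\lambda$ is some $V_{\beta,\eta}$ with $\beta,\eta<\lambda$. So $B_\lambda$ is adapted by Lemma \ref{supp}. Every $B_\alpha$ contains $B_0$ or such a $B_\lambda$ of its own cardinality, and hence is adapted.
\end{proof}

The next lemma is a relative version of \cite[Lemma 3.3]{ch}; see also \cite[Lemma 2.2]{sv1}, which goes back to Mednikov.

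\begin{lem}\label{sec}
Let $C$ be admissible of infinite cardinality $\lambda<\tau$, let $P\subset X$ be closed, and let $L\subset X_C$ be a compact set such that $p_C^{-1}(L)$ misses $P^{(\lambda)}$. Then $p_C$ has a section $s_1$ with $s_1(L)\cap P=\varnothing$. If $p_C^{-1}(L)$ also misses $X^{[\lambda]}$, there is a second section $s_2$ such that $s_1(L)$, $s_2(L)$ and $P$ are pairwise disjoint.
\end{lem}

\begin{proof}
For each box $V$ fix a maximal family $\mathcal W(V)$ of boxes $V'$ with $r(V\cap V')\cap P=\varnothing$, whose supports are non-empty, pairwise disjoint, and disjoint from the support of $V$. Take an admissible $C'\supset C$ of cardinality $\lambda$ which contains the supports of all members of $\mathcal W(V)$ whenever $V$ is supported in $C'$ and $|\mathcal W(V)|\leq\lambda$. Let $L'=(p^{C'}_C)^{-1}(L)$.

For $y\in L'$, the $G_\lambda$-set $p_{C'}^{-1}(y)$ contains a point $x\notin P$. Since $r(x)=x$, there are a box $V$ supported in $C'$ and a box $V'$ with non-empty support outside $C'$ such that $x\in V\cap V'$ and $r(V\cap V')\cap P=\varnothing$. By maximality, $|\mathcal W(V)|>\lambda$.

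Cover $L'$ by the projections of finitely many such boxes $V_i$. Choose $V_i'\in\mathcal W(V_i)$ with supports disjoint from $C'$ and from each other, and a point $t\in J^{A\setminus C'}$ lying in the projections of all $V_i'$. The section $y\mapsto r(y,t)$ of $p_{C'}$ maps $L'$ into $X\setminus P$. Composing it with a section of $p^{C'}_C$ gives $s_1$.

To get $s_2$, apply the first assertion to $R=P\cup s_1(L)$. This is possible because a $G_\lambda$-subset of $R\cap p_C^{-1}(z)$, $z\in L$, is empty. Indeed, after removing $s_1(z)$ it becomes a $G_\lambda$-set lying in $P$, hence empty, and $s_1(z)$ is not a $G_\lambda$-point.
\end{proof}

A map between spaces over a common base is {\em fiberwise} if it commutes with the projections to the base. Let $p:M\to Z$ be a map of metrizable compacta and let $G\subset Z$ be closed. We call a closed set $P\subset M$ {\em $G$-thin} if $p^{-1}(G)\subset P$ and the following holds. For every compact $L\subset Z\setminus G$ there are fiberwise maps $g_1,g_2:M\to M$, arbitrarily close to the identity, such that $g_1(p^{-1}L)$, $g_2(p^{-1}L)$ and $P$ are pairwise disjoint.

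\begin{lem}\label{red}
Let $B$ be adapted to $P$, $|B|=\lambda<\tau$, and $X^{[\lambda]}\subset P$. For almost all countable $N$, the sets $N$ and $T=N\cap B$ are admissible and $P_N$ is $G$-thin for $p^N_T$, where $G=\pi_T(F_B(P))$.
\end{lem}

\begin{proof}
Write $F=F_B(P)$. For each finite $E\subset A$ fix an admissible $C=C(E)\supset B\cup E$ of cardinality $\lambda$. For $k\geq1$, let $L(E,k)$ consist of the points of $X_C$ whose projections to $J^{E\cap B}$ are at distance $\geq1/k$ from $\pi_{E\cap B}(F)$. (If $F$ is empty, this is all of $X_C$.) The preimage of $L(E,k)$ in $X$ misses $p_B^{-1}(F)=P^{(\lambda)}\supset X^{[\lambda]}$. By Lemma \ref{sec}, there are sections $s_1,s_2$ of $p_C$ such that $P$ and the two images of $L(E,k)$ are pairwise disjoint. By compactness, their projections to some finite set $E'(E,k)$ of coordinates are pairwise disjoint too. For almost all $N$, the sets $N$ and $T$ are admissible and $E'(E,k)\subset N$ for all finite $E\subset N$ and all $k$. Fix such an $N$.

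Suppose $y\in X_N$ and $\pi_T(y)=\pi_T(z)$ with $z\in F$. By \eqref{pb}, some $x\in X$ projects to both $y$ and $z$. Then $x\in P$, so $y\in P_N$. Thus $(p^N_T)^{-1}(G)\subset P_N$.

Let $L\subset X_T\setminus G$ be compact. For every sufficiently large finite $E\subset N$, the projections of $L$ and $G$ to $J^{E\cap B}$ are at distance $\geq1/k$ for some $k$. Take $C,s_1,s_2$ corresponding to $(E,k)$ and a section $s$ of $p_N$. The maps $g_i=p_Ns_ip_Cs$ do not change the coordinates in $T\cup E$. Since $p_Cs$ sends $(p^N_T)^{-1}(L)$ into $L(E,k)$, they have the required disjointness property.
\end{proof}

\section{Homeomorphisms of soft maps}

All spaces in this section are metrizable. On $Q=I^{\mathbb N}$ we use the metric $d(x,y)=\sum_i2^{-i}|x_i-y_i|$, and $\mathcal H(Q)$ is the homeomorphism group with the compact-open topology. A map $p:M\to Z$ of compacta is {\em soft} if $M$ is a fiberwise retract of $Z\times Q$. We need three known theorems.

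\begin{thm}[Anderson; see \cite{vm}]\label{and}
A homeomorphism between $Z$-sets of $Q$ which moves points less than $\varepsilon$ extends to a homeomorphism of $Q$ which moves points less than $\varepsilon$.
\end{thm}

\begin{thm}[Ferry \cite{fe}, Toru\'nczyk \cite{to}]\label{fer}
$\mathcal H(Q)$ is an absolute extensor for metrizable spaces.
\end{thm}

\begin{thm}[Toru\'nczyk--West \cite{tw}; in this form {\cite[Theorem 2.3]{brz}}]\label{tw}
Let $p:M\to Z$ be a soft map of compact ANRs. If there are fiberwise maps $g_1,g_2:M\to M$ with disjoint images, arbitrarily close to the identity, then $M$ is fiberwise homeomorphic to $Z\times Q$.
\end{thm}

In particular, $M\times Q$ is fiberwise homeomorphic to $Z\times Q$ for every soft map $M\to Z$ of compact ANRs.

Below, $Z$ is a compact ANR, $G\subset Z$ is closed, and $U=Z\setminus G$. A closed set $P\subset M$ is a {\em $Z$-set off $G$} if for every compact $L\subset U$ the identity of $p^{-1}(L)$ can be approximated by fiberwise maps into $p^{-1}(L)\setminus P$. For $G=\varnothing$ the next lemma is the known fibered $Z$-set unknotting theorem \cite{tw}. The proof is a parametric form of Klee's trick.

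\begin{lem}\label{unk}
Let $P,K\subset Z\times Q$ be $Z$-sets off $G$, both containing $G\times Q$. Every fiberwise homeomorphism $f:P\to K$ extends to a fiberwise homeomorphism of $Z\times Q$.
\end{lem}

\begin{proof}
Over $G$ the map $f$ is given by a map $G\to\mathcal H(Q)$, which extends over $Z$ by Theorem \ref{fer}. So we may assume that $f$ is the identity on $G\times Q$. Call a fiberwise map from a closed subset of $Z\times Q$ into $Z\times Q$ {\em special} if it fixes the points of its domain lying over $G$. Let $\mathcal G$ be the group of special homeomorphisms of $Z\times Q$. Distances between fiberwise maps are uniform distances in the $Q$-coordinate. We shall use the following fact.
\begin{itemize}
\item[$(*)$] A special map moving points less than $\varepsilon$ extends to a special map of $Z\times Q$ moving points less than $\varepsilon$.
\end{itemize}
To see this, extend it by the identity over $G$, apply Tietze's theorem, and interpolate linearly with the identity outside a small neighborhood of the enlarged domain.

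\begin{claim}\label{cl}
Let $R$ be a $Z$-set off $G$, let $g$ be a special map of $Z\times Q$ with $d(g,\id)<\varepsilon$, and let $\eta>0$. There is $h\in\mathcal G$ with $d(h,\id)<\varepsilon+\eta$ and $d(h|R,g|R)<\eta$.
\end{claim}

It suffices to obtain these estimates with $4\eta$ in place of $\eta$. Write $g(z,x)=(z,g_z(x))$ and $W_n^c=\{x\in Q:x_n=c\}$ for $c=0,1$.

Suppose first that $R=Z\times W$, where $W=W_n^c$. Choose $m$ with $2^{-m}<\eta$, write $Q=I^m\times Q'$, and let $\pi:Q\to I^m$ be the projection. Let $\gamma:I^m\to(0,1)^m$ be a homothety towards the center moving points less than $\eta$. Let $e:W\to Q'$ be an embedding onto a $Z$-set, and let $\varrho:Q'\to W$ be a map extending $e^{-1}$. By Theorem \ref{and}, there is $w\in\mathcal H(Q)$ with $d(w,\id)<2\eta$ and
$$w(x)=(\gamma\pi(x),e(x))\quad\text{for }x\in W.$$
We let $w$ act on the second factor of $Z\times Q$.

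For $a,b\in(0,1)^m$, let $T_{a,b}$ be the product of the increasing homeomorphisms of $I$ which take $a_i$ to $b_i$ and are linear on $[0,a_i]$ and $[a_i,1]$. It depends continuously on $(a,b)$ and moves points at most $d(a,b)$. Define
$$T(z,u,y)=(z,T_{a,b}(u),y),\quad a=\gamma\pi\varrho(y),\quad b=\gamma\pi g_z\varrho(y).$$
Then $T\in\mathcal G$ and $d(T,\id)<\varepsilon$. For $x\in W$, the point $Tw(z,x)=(z,\gamma\pi g_z(x),e(x))$ is within $2\eta$ of $g(z,x)$. So $h=w^{-1}Tw\in\mathcal G$ is as required.

Now let $R$ be arbitrary. Choose $n$ so large that changing the $n$-th coordinate of a point moves both the point and its image under $g$ less than $\eta$. By the first case, there is $h_1\in\mathcal G$ with $d(h_1,\id)<\varepsilon+\eta$ such that the open set
$$O=\{v\in Z\times Q:d(h_1(v),g(v))<\eta\}$$
contains $Z\times W_n^0$. It also contains $G\times Q$. Hence there are a compact $L\subset U$ and $\delta>0$ such that $O$ contains all $(z,x)$ with $z\notin L$ or $x_n\leq\delta$.

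Since $R$ is a $Z$-set off $G$, the fact $(*)$ and the first case give elements of $\mathcal G$, arbitrarily close to the identity, which move $L\times W_n^1$ off $R$. Let $h_2$ be the inverse of one of them, chosen so that $d(h_2,\id)<\eta$ and $d(gh_2,g)<\eta$. Then $x_n$ is bounded away from $1$ on $h_2(R)\cap(L\times Q)$. Let $h_3\in\mathcal G$ replace $x_n$ by $x_n^{k(z)}$, where $k:Z\to[1,\infty)$ is continuous, equals $1$ on $G$, and is so large on $L$ that $h_3h_2(R)\subset O$. Then $h=h_1h_3h_2$ satisfies $d(h,\id)<\varepsilon+3\eta$ and $d(h|R,g|R)<3\eta$. This proves the claim.

\smallskip
For $a,b\in\mathcal G$ put $\Delta(a,b)=d(a|P,bf)$, and suppose $\Delta(a,b)<\varepsilon$. Apply the claim to $a(P)$ and an extension of $bfa^{-1}$ given by $(*)$. We obtain $a'\in\mathcal G$ with $d(a',a)<2\varepsilon$ and $\Delta(a',b)$ as small as we wish. Using $b(K)$, we can modify $b$ in the same way.

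Starting from the identity, modify $a$ and $b$ alternately, with $\Delta\to0$. After a term of one sequence is chosen, the next move in the other sequence can make $\Delta$ arbitrarily small. So the next term of the first sequence can be taken arbitrarily close to the one just chosen. By the inductive convergence criterion \cite{vm}, we can make both sequences converge to homeomorphisms $a,b\in\mathcal G$. Then $a|P=bf$, and $b^{-1}a$ extends $f$.
\end{proof}

\begin{lem}\label{stab}
Let $p:M\to Z$ be soft and let $P\subset M$ be $G$-thin. Then:
\begin{itemize}
\item[(a)] $p^{-1}(U)$ is fiberwise homeomorphic to $U\times Q$;
\item[(b)] there is a fiberwise map $\sigma:M\times Q\to M$ which is the projection over $G$, is a homeomorphism over $U$, and satisfies $\sigma(x,0)=x$ for all $x\in P$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $L\subset U$ be compact and let $\varphi:Z\to I$ have zero set $L$. The set
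$$M_\varphi=\{(x,\varphi(p(x))t):x\in M,\ t\in Q\}$$
is a fiberwise retract of $M\times Q$, so it is soft over $Z$. Take $g_1,g_2$ for $L$ from the definition of thinness, and maps $u_1,u_2:Q\to Q$ close to the identity with disjoint images. The maps
$$(x,\varphi(p(x))t)\mapsto(g_i(x),\varphi(p(x))u_i(t))$$
are close to the identity and have disjoint images. By Theorem \ref{tw}, $M_\varphi$ is a trivial $Q$-bundle, and hence so is its part $p^{-1}(L)$ over $L$. By Theorem \ref{fer}, a trivialization over one compact subset of $U$ extends over any larger one. Exhausting $U$ gives (a).

(b) There is a homotopy $\Phi_t:Q\times Q\to Q$, $t\in I$, such that $\Phi_0$ is the first projection and $\Phi_t$ is a homeomorphism for $t>0$. Indeed, let $\Phi_{1/n}$ be the product of the identity on the first $n$ coordinates of the first factor and a homeomorphism of the remaining cubes. Join $\Phi_{1/n}$ to $\Phi_{1/(n+1)}$ by a path of homeomorphisms of this form, using that $\mathcal H(Q)$ is path connected.

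Identify $p^{-1}(U)$ with $U\times Q$. Define $\sigma_0:M\times Q\to M$ as the projection over $G$, and over $U$ by
\begin{equation}\label{phi}
(z,x,y)\mapsto(z,\Phi_{t(z)}(x,y)).
\end{equation}
Here $t:U\to(0,1]$ is continuous and so small that, in a metric of $M$, the map $\sigma_0$ differs from the projection by at most $\dist(z,G)$ over each $z\in U$. (We put $\dist(z,\varnothing)=1$.) Then $\sigma_0$ is continuous. Since $M\times Q$ is a trivial $Q$-bundle, we obtain a fiberwise surjection $\theta:Z\times Q\to M$ which is a homeomorphism over $U$. The set $R=\theta^{-1}(P)$ contains $G\times Q$ and is a $Z$-set off $G$.

Define $\Psi:(Z\times Q)\times Q\to Z\times Q$ by formula \eqref{phi}, now for all $z\in Z$ and with $t(z)=\min(1,\dist(z,G))$. The map $v\mapsto\Psi(v,0)$ embeds $R$ fiberwise and is the identity on $G\times Q$. Its image is a $Z$-set off $G$, because $\Psi$ is a homeomorphism over $U$ and $\{0\}$ is a $Z$-set in $Q$. By Lemma \ref{unk}, it extends to a fiberwise homeomorphism $u$ of $Z\times Q$. Put
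$$\sigma(\theta(v),y)=\theta u^{-1}\Psi(v,y).$$
This is well defined, since $\theta$ is bijective over $U$ and the right-hand side equals $\theta(v)$ over $G$. It is continuous because $\theta\times\id$ is a quotient map, and it has the properties listed in (b).
\end{proof}

\begin{pro}\label{metr}
Let $p:M\to Z$ and $p':M'\to Z$ be soft, and let $P\subset M$ and $K\subset M'$ be $G$-thin. Every fiberwise homeomorphism $f:P\to K$ extends to a fiberwise homeomorphism $M\to M'$.
\end{pro}

\begin{proof}
Let $\widehat P=(P\times\{0\})\cup(p^{-1}(G)\times Q)$, and define $\widehat K$ likewise. These are $Z$-sets off $G$ in the trivial $Q$-bundles $M\times Q$ and $M'\times Q$. By Lemma \ref{unk}, $f\times\id:\widehat P\to\widehat K$ extends to a fiberwise homeomorphism $\widehat h:M\times Q\to M'\times Q$.

Take $\sigma$ and $\sigma'$ from Lemma \ref{stab}(b). Their non-degenerate fibers are the sets $\{x\}\times Q$ with $x$ over $G$, and $\widehat h$ maps those of $\sigma$ onto those of $\sigma'$. So there is a fiberwise homeomorphism $h:M\to M'$ with $h\sigma=\sigma'\widehat h$. For $x\in P$ we have $h(x)=\sigma'(f(x),0)=f(x)$.
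\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

Let $X,Y\subset I^A$ be compact ANRs of weight $\tau=|A|>\aleph_0$, and let $f:P\to K$ be a homeomorphism between closed sets $P\supset S(X)$ and $K\supset S(Y)$. In this section a set $B$ is called admissible if it is admissible for both $X$ and $Y$ and $f_B$ exists. As before, unions of admissible sets are admissible, and if $B$ is admissible then so are $N$ and $N\cap B$ for almost all countable $N$.

\begin{pro}\label{main}
Let $B_0$ be admissible and adapted to $P$ and to $K$, with $|B_0|=\kappa<\tau$. Suppose that $f(P^{(\lambda)})=K^{(\lambda)}$ for $\kappa\leq\lambda<\tau$, and that $f_{B_0}$ extends to a homeomorphism $h_{B_0}:X_{B_0}\to Y_{B_0}$. Then $f$ extends to a homeomorphism of $X$ onto $Y$.
\end{pro}

\begin{proof}
We build a chain $(B_\alpha)_{\alpha\leq\tau}$ as in Lemma \ref{chain}, together with homeomorphisms $h_{B_\alpha}:X_{B_\alpha}\to Y_{B_\alpha}$ which extend $f_{B_\alpha}$ and commute with the projections. At limit steps we take the limit homeomorphism. Then $h_{B_\tau}$ is the required extension.

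Suppose $B=B_\alpha$ and $h_B$ have been constructed, and let $\lambda=|B|$. Since $B$ is adapted, $F_B(P)=\pi_B(P^{(\lambda)})$ and $F_B(K)=\pi_B(K^{(\lambda)})$. Therefore
\begin{equation}\label{F}
h_B(F_B(P))=F_B(K).
\end{equation}
Also $X^{[\lambda]}\subset P$ and $Y^{[\lambda]}\subset K$, because $\lambda<\tau$. Choose a countable $N\supset E_\alpha$ such that
\begin{itemize}
\item $N$ and $T=N\cap B$ are admissible;
\item $h_B$ induces a homeomorphism $h_T:X_T\to Y_T$;
\item the conclusion of Lemma \ref{red} holds for both $P$ and $K$.
\end{itemize}
Each condition holds for almost all $N$.

Identify $X_T$ and $Y_T$ by $h_T$, and call this metrizable ANR $Z$. The projections $X_N\to Z$ and $Y_N\to Z$ are soft. By \eqref{F}, the sets $P_N$ and $K_N$ are $G$-thin for the same $G\subset Z$. Since $h_T$ extends $f_T$, the homeomorphism $f_N$ is fiberwise. By Proposition \ref{metr}, it extends to a fiberwise homeomorphism $h_N:X_N\to Y_N$.

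Put $B_{\alpha+1}=B\cup N$. Both $h_B$ and $h_N$ induce $h_T$. By \eqref{pb}, they combine to a homeomorphism $X_{B\cup N}\to Y_{B\cup N}$, which extends $f_{B\cup N}$ and induces $h_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
An extension $h$ of $f$ preserves $G_\lambda$-sets and induces homeomorphisms $h_N$ for almost all countable $N$. So (i) and (ii) are necessary. Conversely, by (ii) and Lemma \ref{supp}, there is a countable set $B_0$ satisfying the hypotheses of Proposition \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Embed $X$ and $Y$ in $I^A$, where $|A|$ is their weight. It suffices to verify condition (ii) of Theorem \ref{B}.

Given a finite $E\subset A$ and $k\geq1$, take a map $g:X\to X\setminus P$ which changes each coordinate in $E$ by less than $1/k$. Choose a countably infinite admissible $C\supset E$ such that $L=p_Cg(X)$ misses $P_C$. Then $p_C^{-1}(L)$ misses $P\supset X^{[\aleph_0]}$, so Lemma \ref{sec} gives sections $s_1,s_2$. Put $g_i=s_ip_Cg$. The sets $g_1(X)$, $g_2(X)$ and $P$ are pairwise disjoint, and so are their projections to some finite set $E'(E,k)$.

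Almost all countable $N$ are admissible and contain $E'(E,k)$ for all finite $E\subset N$ and all $k$. For such an $N$ and a section $s$ of $p_N$, the maps $p_Ng_is$ approximate the identity of $X_N$, and their images miss $P_N$ and each other. So $P_N$ is a $Z$-set in $X_N$. By Theorem \ref{tw} over a one-point base, the AR $X_N$ is a Hilbert cube. The same holds for $K_N\subset Y_N$, and Theorem \ref{and} gives (ii).
\end{proof}

\section{Proof of Theorem \ref{C} and the corollaries}

\begin{proof}[Proof of Theorem \ref{C}]
The displayed set is a retract of $Z\times I^\tau$. A retraction $(z,t)\mapsto(z,t')$ is defined recursively by $t'_\alpha=\min\{t_\alpha,\varphi_\alpha(z,t'|\alpha)\}$. So the set is an AR (ANR) whenever $Z$ is.

Conversely, let $X\subset I^A$ be an AR (ANR), $|A|=\tau$. Suppose $B$ is adapted to characters and $|B|=\lambda<\tau$. Then $P=X^{[\lambda]}=p_B^{-1}(\Sigma_B)$ is closed, $B$ is adapted to $P$, and $F_B(P)=\Sigma_B$. Take $N$, $T$ and $G$ from Lemma \ref{red}, with $N$ containing a prescribed finite set.

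By \eqref{pb}, the fibers of $p^N_T$ over $G$ are single points. By Lemma \ref{stab}(a), $p^N_T$ is a trivial $Q$-bundle over $X_T\setminus G$. Let $\psi:X_T\to I$ have zero set $G$. We obtain a fiberwise bijection
$$X_N\to\{(z,t)\in X_T\times Q:\ t_i\leq\psi(z)\text{ for all }i\}$$
which is a homeomorphism off $G$. It is continuous at the points over $G$ as well, because the target is compact and has one-point fibers there. So it is a homeomorphism. By \eqref{pb}, $X_{B\cup N}$ is homeomorphic over $X_B$ to
$$\{(z,t)\in X_B\times Q:\ t_i\leq\psi(\pi_T(z))\text{ for all }i\}.$$

Use this as the successor step in Lemma \ref{chain}, starting from a countable $B_0$ adapted to characters, and put $Z=X_{B_0}$. We get compatible embeddings $X_{B_\alpha}\to Z\times I^{\omega\cdot\alpha}$. At each step, extend $\psi\pi_T$ over $Z\times I^{\omega\cdot\alpha}$ by Tietze's theorem. Since $\omega\cdot\tau=\tau$, the image of $X=X_{B_\tau}$ has the required form.
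\end{proof}

\begin{proof}[Proof of Corollary \ref{reg}]
Let $X\subset I^A$, $|A|=\tau$, and let $S$ be the set of points of character $<\tau$. For each box $V$ meeting $S$, fix $x_V\in V\cap S$ and fewer than $\tau$ coordinates determining $x_V$ in $X$. By regularity, there is an admissible $B$ of infinite cardinality $\kappa<\tau$ which contains these coordinates for every such $V$ supported in $B$. As in Lemma \ref{supp}, $S=p_B^{-1}(F)$, where $F=\Sigma_B$. Thus $S=S(X)$, and $p_B$ maps $S$ homeomorphically onto $F$. Put $Z=X_B$. Since $X$ has weight $\tau$, we have $F\neq Z$.

Realize $Y=Z_\tau(F)$ in $I^B\times I^{A\setminus B}$, with any choice of the functions $\varphi_\alpha$, and extend these functions over $I^B$. The map
$$(z,t)\mapsto\big(r_B(z),(\min\{t_\alpha,\varphi_\alpha(r_B(z))\})_\alpha\big)$$
can serve as $r$ for $Y$, so $B$ is admissible for $Y$. Both $S(X)$ and $S(Y)$ are the full preimages of $F$. Hence they coincide with their $\lambda$-interiors for $\lambda\geq\kappa$, and $B$ is adapted to them. Proposition \ref{main}, applied to $f(x)=(p_B(x),0)$ and $h_B=\id$, shows that $X$ is homeomorphic to $Y$.

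The cube $I^\kappa$ has $2^\kappa$ closed subsets, so there are at most $2^{<\tau}$ types of ANRs of weight $\tau$. On the other hand, for infinite $\kappa<\tau$ every compactum of weight $\leq\kappa$ is homeomorphic to a proper closed set $F\subset I^\kappa$, and so to the singular set of the AR $(I^\kappa)_\tau(F)$. There are $2^\kappa$ types of such compacta, even of zero-dimensional ones \cite{mo}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conv}]
By the preceding proof, $S(X)$ is metrizable and is the set of $G_\delta$-points of $X$. So it equals all its $\lambda$-interiors. By Theorem \ref{A}, $X$ is determined by $S(X)$ whenever the latter is a $Z$-set.

Suppose $X$ is convex, and fix $x_0\notin S(X)$. For $x\in X$ and $0<\varepsilon<1$, the map $y\mapsto(1-\varepsilon)x+\varepsilon y$ embeds $X$ into itself. Hence $(1-\varepsilon)x+\varepsilon x_0$ has uncountable character. Letting $\varepsilon\to0$, we see that $S(X)$ is a $Z$-set.

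It remains to realize each metrizable compactum $F$ as the singular set of a convex AR of weight $\aleph_1$. Embed $F$ in the unit sphere of $\ell_2$, and let $Z$ be the closed convex hull of $F\cup\{0\}$. This is a compact AR. Points of $Z$ on the sphere are extreme in $Z$, so they belong to $F$ by Milman's theorem. Thus the concave function $\varphi(z)=1-\|z\|^2$ on $Z$ has zero set $F$. The space $Z_{\omega_1}(F)$, formed with all $\varphi_\alpha=\varphi$, is convex.
\end{proof}

\begin{proof}[Proof of Corollary \ref{super}]
We follow the inductive scheme of \cite[Theorem 3.3]{kt}. A family of closed sets in a compactum which is stable under finite intersections is a closed subbase if and only if, for every open set $O$ and $x\in O$, finitely many members lying in $O$ cover a neighborhood of $x$ \cite[Lemma 3.1]{kt}.

By \cite{ss}, we may assume that $X$ is non-metrizable and has the form in Theorem \ref{C}. Let $X_\alpha$ be its projection to $Z\times I^\alpha$. We construct binary closed subbases $\mathcal S_\alpha$ of $X_\alpha$, stable under finite intersections, each containing the preimages of the members of the earlier ones. The family $\mathcal S_0$ exists by \cite{ss}. At a limit step we take all preimages of earlier members. This family is a subbase, and it is binary by compactness.

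Let $\mathcal S_{\alpha+1}$ consist of the sets
$$S[H]=\{(x,c\varphi_\alpha(x)):x\in S,\ c\in H\},$$
where $S\in\mathcal S_\alpha$, $H\subset I$ is a closed interval or is empty, and either $H=I$ or $\varphi_\alpha>0$ on $S$. For such sets,
$$S[H]\cap S'[H']=(S\cap S')[H\cap H'].$$
So the family is stable under finite intersections. If some of its members meet pairwise, the corresponding sets $S$ have a common point $x$ and the intervals $H$ have a common point $c$. Then $(x,c\varphi_\alpha(x))$ belongs to all these members. The subbase criterion holds where $\varphi_\alpha=0$, since there a neighborhood base consists of preimages of open subsets of $X_\alpha$. It holds where $\varphi_\alpha>0$, since there $X_{\alpha+1}$ is locally the product of $X_\alpha$ and $I$. The family $\mathcal S_\tau$ is as required.
\end{proof}

\section{Proof of Theorem \ref{D}}

Only sufficiency needs proof. Embed $X$ and $Y$ in $D^A$, where $|A|$ is their weight. Both are retracts of $D^A$, since Cantor cubes and their retracts are absolute extensors for zero-dimensional compacta. Section 2 applies with $J=D$. So the proof of Proposition \ref{main} remains valid once Proposition \ref{metr} is replaced by the following lemma.

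\begin{lem}
Let $p:M\to Z$ and $p':M'\to Z$ be open surjections of zero-dimensional metrizable compacta, and let $P\subset M$ and $K\subset M'$ be $G$-thin. Every fiberwise homeomorphism $f:P\to K$ extends to a fiberwise homeomorphism $M\to M'$.
\end{lem}

\begin{proof}
Call clopen sets $U\subset M$ and $V\subset M'$ {\em matched} if $p(U)=p'(V)$ and $f(U\cap P)=V\cap K$. The sets $M$ and $M'$ are matched. We show that if $U,V$ are matched and $U=U_0\sqcup U_1$ is a clopen partition, then $V$ has a partition into sets matched with $U_0$ and $U_1$.

Take a clopen partition $V=V_0\sqcup V_1$ with $V_i\cap K=f(U_i\cap P)$. Given $z\in Z$, we can modify it away from $K$ so that
$$z\in p'(V_i)\iff z\in p(U_i),\qquad i=0,1.$$
For $z\in G$ this holds already. Let $z\notin G$. If $z\in p(U_0)\cap p(U_1)$, then by thinness $V\setminus K$ contains two points over $z$, and we put small clopen neighborhoods of them into $V_0$ and $V_1$, respectively. If $z\notin p(U_i)$, then the part of $V_i$ over $z$ misses $K$, and we move a small clopen neighborhood of it into $V_{1-i}$.

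Since $p$ and $p'$ take clopen sets to clopen sets, the equivalences persist near $z$. Patching over a finite clopen partition of $Z$ gives the required partition of $V$. By symmetry, partitions of $V$ can be matched too. Alternately refining in $M$ and $M'$, we get matched partitions whose meshes tend to $0$. They determine a fiberwise homeomorphism extending $f$.
\end{proof}

It remains to find the initial set $B_0$. Almost all countable $N$ are admissible, are adapted to $P$ and $K$, and have the following property for both $(X,P)$ and $(Y,K)$: if a box $V$ is supported in $N$ and $V\cap X\not\subset P$, then $\pi_N(V\cap X)\setminus P_N$ has at least two points. For such an $N$ we have $\Int P_N=\pi_N(\Int P)$ and $\Int K_N=\pi_N(\Int K)$. Hence $f_N$ maps the boundary of $P_N$ onto the boundary of $K_N$.

The closures of $X_N\setminus P_N$ and $Y_N\setminus K_N$ are non-empty and have no isolated points. So they are Cantor sets, and these boundaries are nowhere dense in them. By the Knaster--Reichbach theorem \cite{kr}, the restriction of $f_N$ to the boundary extends to a homeomorphism between the two Cantor sets. Together with $f_N$, this gives a homeomorphism $X_N\to Y_N$. Proposition \ref{main} with $B_0=N$ completes the proof. \qed

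\end{document}
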